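\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\nind}{\mathop{\mathpalette\Notind{}}\nolimits}
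\newcommand{\C}{\mathfrak{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\seq}[2]{\left\langle #1\,\middle|\,#2\right\rangle}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}

\begin{document}

\title{Exact saturation and indiscernible cuts in NSOP$_1$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every NSOP$_1$ theory $T$ has a model which is $\kappa$-saturated and not $\kappa^+$-saturated, whenever $\kappa$ is singular, $\kappa^{|T|}=\kappa$ and $2^\kappa=\kappa^+$. This solves a problem left open by Kaplan, Ramsey and Shelah. It follows from a sharper result, which characterizes the dividing line: $T$ is NSOP$_1$ if and only if every indiscernible sequence of order type $\kappa+\omega^*$ lies in a $\kappa$-saturated model in which its cut is not definable. The construction uses no square principle, and it also applies to any theory with a stably embedded unstable NSOP$_1$ set. For pseudo-elementary classes we obtain exact saturation when the theory is unstable and the expansion is NSOP$_1$. The case of arbitrary expansions remains open.
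\end{abstract}

\maketitle

\section{Introduction}

A dividing line in model theory is usually defined by a combinatorial configuration of formulas. The evidence that it is the right line comes from showing that it also governs which models can be built. In this paper we give such a result for the class of NSOP$_1$ theories. The construction problem is that of \emph{exact saturation}: given a cardinal $\kappa$, realize all types over fewer than $\kappa$ parameters while omitting a type over $\kappa$ parameters. For regular $\kappa>|T|$ this can always be done. For singular $\kappa$ it may be impossible, since a small type can imply a large one, as happens in a dense linear order. This phenomenon is called \emph{singular compactness}.

Two bodies of work meet here. The first concerns exact saturation itself. Kaplan, Shelah and Simon \cite{KSS} proved that a simple theory $T$ has exact saturation at a singular $\kappa$ if $\cf(\kappa)>|T|$, $2^\kappa=\kappa^+$ and $\square_\kappa$ holds. They also showed that among NIP theories singular compactness corresponds to distality. Kaplan, Ramsey and Shelah extended the construction to unshreddable theories with the independence property, and showed that NSOP$_1$ theories need not be unshreddable \cite{KRScriteria}. In \cite{KRSpc} they carried it out in pseudo-elementary classes for simple unstable theories. In the other direction, Malliaris and Shelah \cite[Theorem 9.30]{MS} proved that a theory with SOP$_2$ has singular compactness in a suitable pseudo-elementary class.

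The second is the study of NSOP$_1$ theories \cite{DS,CR}. This class contains the simple theories and many others, such as $\omega$-free PAC fields and generic structures in an arbitrary language \cite{CR,KrR}. Its independence relation, Kim-independence, has most of the properties of non-forking in simple theories \cite{KR,KRSlocal,KRtrans}. By theorems of Mutchnik \cite{Mut} and Chernikov \cite{Che}, the properties SOP$_1$, SOP$_2$ and SOP$_3$ coincide for theories. So the non-simple NSOP$_1$ theories are precisely those lying between the positive result of \cite{KRSpc} and the negative result of \cite{MS}. Whether they have exact saturation was left open in \cite[Section 6.1]{KRSpc}, for elementary classes as well as for pseudo-elementary ones. The obstacle named there is that Kim-independence fails base monotonicity.

We solve the problem for elementary classes. Suppose that $\kappa$ is singular, $\kappa^{|T|}=\kappa$ and $2^\kappa=\kappa^+$. Under GCH this just says that $|T|<\cf(\kappa)<\kappa$. Then every NSOP$_1$ theory $T$ has exact saturation at $\kappa$. In fact, a single $\kappa$-saturated model omits a $\varphi$-type of size $\kappa$ for every unstable formula $\varphi$ (Corollary \ref{cor:exact}).

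Exact saturation alone cannot characterize NSOP$_1$, since any theory acquires it when a sort with no structure is added. The remedy in \cite{KRSpc} is to quantify over expansions. We quantify over indiscernible sequences instead, and obtain an equivalence: $T$ is NSOP$_1$ if and only if every indiscernible sequence $I+J$ of order type $\kappa+\omega^*$ is contained in a $\kappa$-saturated model in which no formula separates $I$ from $J$ (Theorem \ref{thm:char}). The work is in the left to right direction. The converse is a short argument with SOP$_3$, combined with \cite{Mut,Che}.

To see why a new construction is needed, recall the shape of the earlier ones. They filter the model by large sets $A_i$, $i<\cf(\kappa)$, and keep the later segments of a fixed sequence generic over the tuples from $A_i$. Each new realization is added to almost all the $A_i$. Now let $f$ be a generic binary function. Suppose that $v_i$ distinguishes the members of the $i$-th segment, and that the $u_i$ are distinct elements of $A_0$. The small type $\set{f(x,u_i)=v_i}{i<\cf(\kappa)}$ must be realized, and any realization recovers all the $v_i$ over $A_0$. So the filtration cannot be maintained.

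We keep control over submodels of size $|T|$ instead. A type is an heir over club many of these, and this substitutes for base monotonicity. A single member of the sequence cannot obviously be kept generic over all such submodels, as that would require amalgamating many overlapping types. We therefore label each member by a set $s\in[\kappa]^{|T|}$, and at each step we protect it only over the one submodel enumerated by $s$. A two-base form of the independence theorem then suffices. An elementary submodel of the set-theoretic universe shows that these choices fit together along the whole construction.

Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:base} we prove three lemmas on changing the base of Kim-independence, and in Section \ref{sec:construction} we carry out the construction. In Section \ref{sec:exact} we deduce the results above. We also obtain exact saturation for theories with a stably embedded unstable NSOP$_1$ set, and for pseudo-elementary classes given by NSOP$_1$ expansions of unstable theories. We do not settle \cite[Question 6.1]{KRSpc}, which concerns arbitrary expansions. It is discussed, with other questions, in Section \ref{sec:final}.

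\section{Preliminaries}\label{sec:prelim}

Throughout, $T$ is a complete $L$-theory with infinite models, $\tau=|T|$, and $\C$ is a monster model of $T$. A model is a small elementary submodel of $\C$. Tuples may be infinite unless we say otherwise. If $q$ is a global $N$-invariant type, a \emph{Morley sequence of $q$ over $N$} is a sequence $\seq{d_\alpha}{\alpha<\gamma}$ with $d_\alpha\models q|_{Nd_{<\alpha}}$ for all $\alpha$. Its type over $N$ depends only on $q$ and $\gamma$. We write $a\ind^u_N B$ if $\tp(a/NB)$ is finitely satisfiable in $N$.

\subsection{Exact saturation and cuts}

\begin{defn}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item $T$ has \emph{exact saturation at $\kappa$} if some model of $T$ is $\kappa$-saturated but not $\kappa^+$-saturated.
\item For $T_1\supseteq T$, let $PC(T_1,T)$ be the class of $L$-reducts of models of $T_1$. It has \emph{exact saturation at $\kappa$} if it contains such a model.
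\end{enumerate}
\end{defn}

\begin{fact}\label{fact:stable}
\cite[Theorem 2.4]{KSS} A stable theory $T$ has exact saturation at every $\kappa>|T|$.
\end{fact}

\begin{defn}
A \emph{$\kappa$-cut} is an indiscernible sequence $I+J$ of tuples of length at most $\tau$, where $I$ has order type $\kappa$ and $J$ has order type $\omega^*$. A model $M$ containing $I+J$ \emph{defines the cut} if some formula over $M$ holds of every member of $I$ and of no member of $J$.
\end{defn}

If a $\kappa$-cut is defined in some model, then it is defined in every $\kappa^+$-saturated model containing it. The question for us is whether $\kappa$-saturation already forces this.

\subsection{NSOP$_1$ and Kim-independence}

\begin{defn}
\cite{DS,Sh500}
\begin{enumerate}
\item $T$ has SOP$_1$ if there are $\varphi(x,y)$ and $\seq{a_\eta}{\eta\in2^{<\omega}}$ such that $\set{\varphi(x,a_{\sigma\restriction n})}{n<\omega}$ is consistent for every $\sigma\in2^\omega$, while $\varphi(x,a_\eta)\wedge\varphi(x,a_{\nu^\frown1})$ is inconsistent whenever $\eta$ extends $\nu^\frown0$. Otherwise $T$ is NSOP$_1$.
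\item $T$ has SOP$_3$ if there are $Q(x,y)$ and $\seq{a_n}{n<\omega}$ such that $Q(a_m,a_n)$ holds for all $m<n$, while $Q(x,y)\wedge Q(y,z)\wedge Q(z,x)$ is inconsistent.
\end{enumerate}
\end{defn}

The strict order property implies SOP$_3$, which implies SOP$_1$ \cite{Sh500,DS}. We use the following fact only for the implication (3)$\Rightarrow$(1) of Theorem \ref{thm:char}.

\begin{fact}\label{fact:sop}
\cite{Mut}, \cite[Theorem 1.1]{Che} A theory with SOP$_1$ has SOP$_3$.
\end{fact}

A formula $\varphi(x,b)$, possibly with further parameters from a model $N$, \emph{Kim-divides over $N$} if $\set{\varphi(x,b_n)}{n<\omega}$ is inconsistent for some Morley sequence $\seq{b_n}{n<\omega}$ over $N$ of a global $N$-invariant extension of $\tp(b/N)$. We write $a\ind_N B$ if no formula in $\tp(a/NB)$ Kim-divides over $N$. In NSOP$_1$ theories Kim-forking and Kim-dividing agree \cite{KR}, so this is the usual Kim-independence.

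The relation $\ind$ is invariant and monotone, and has finite character on both sides. If $\tp(a/NB)$ extends to a global $N$-invariant type, in particular if $a\ind^u_N B$, then $a\ind_N B$.

\begin{fact}\label{fact:kim}
Suppose that $T$ is NSOP$_1$ and $N$ is a model.
\begin{enumerate}
\item (Kim's lemma \cite[Theorem 8.1]{KR}) If $\varphi(x,b)$ Kim-divides over $N$, then it is inconsistent along every Morley sequence over $N$ of a global $N$-invariant extension of $\tp(b/N)$.
\item (Symmetry \cite[Theorem 8.1]{KR}) $a\ind_N b$ if and only if $b\ind_N a$.
\item (Extension \cite[Proposition 3.20]{KR}) If $a\ind_N b$, then for every $c$ there is $a'\equiv_{Nb}a$ with $a'\ind_N bc$.
\item (Independence theorem \cite[Theorem 8.1]{KR}) If $A\ind_N B$, $e\ind_N A$, $e^*\ind_N B$ and $e\equiv_N e^*$, then there is $e'$ with $e'\equiv_{NA}e$, $e'\equiv_{NB}e^*$ and $e'\ind_N AB$.
\item (Transitivity \cite{KRtrans}) If $N\prec N'$, $a\ind_N N'$ and $a\ind_{N'}b$, then $a\ind_N N'b$.
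\item (Chain condition \cite[Lemma 2.10]{KRtrans}) Suppose that $\bar b=\seq{b_n}{n<\omega}$ is $N$-indiscernible, $b_n\ind_N b_{<n}$ for all $n$, and $a\ind_N b_0$. Then there is $a'\equiv_{Nb_0}a$ such that $\bar b$ is $Na'$-indiscernible and $a'\ind_N\bar b$.
\end{enumerate}
\end{fact}

\section{Changing the base of Kim-independence}\label{sec:base}

In this section $T$ is NSOP$_1$. The first two lemmas are versions of known results: the witnessing theorem of \cite{KRtrans}, and the closure under unions of chains from \cite{KRSlocal}. We include short proofs of the forms we need.

\begin{lem}\label{lem:few}
Let $N$ be a model with $|N|\le\tau$, and let $\seq{e_\beta}{\beta<\tau^+}$ be tuples of length at most $\tau$ with $e_\beta\ind_N e_{<\beta}$ for all $\beta$. Then for every finite tuple $c$ there is $\beta$ with $e_\beta\ind_N c$.
\end{lem}

\begin{proof}
Using extension, choose by induction tuples $e'_\beta$ and an increasing continuous chain $\seq{P_\beta}{\beta<\tau^+}$ of models of size at most $\tau$ such that
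\[
P_0=N,\qquad e'_{\le\beta}\equiv_N e_{\le\beta},\qquad e'_\beta\ind_N P_\beta,\qquad e'_\beta\subseteq P_{\beta+1}.
\]
After moving these by an automorphism over $N$, we may assume that $e'_\beta=e_\beta$ for all $\beta$. Let $P=\bigcup_\beta P_\beta$. By closing off, we find $\beta<\tau^+$ such that every formula over $P_\beta c$ with a solution in $P$ has one in $P_\beta$. Then $e_\beta\ind^u_{P_\beta}c$, so $e_\beta\ind_{P_\beta}c$. By transitivity, $e_\beta\ind_N c$.
\end{proof}

\begin{lem}\label{lem:union}
Let $N$ be the union of a chain of models $\seq{N_k}{k\in K}$. If $d\ind_{N_k}Nc$ for all $k\in K$, then $d\ind_N c$.
\end{lem}

\begin{proof}
By symmetry it suffices to show that no $\varphi(x,d)\in\tp(c/Nd)$ Kim-divides over $N$. Choose $k$ such that the remaining parameters of $\varphi$ lie in $N_k$. Let $\seq{d_n}{n<\omega}$ be a Morley sequence over $N$ of a global coheir of $\tp(d/N)$, with $d_0=d$. Then $d_n\ind_{N_k}N$ and $d_n\ind_N d_{<n}$, so $d_n\ind_{N_k}d_{<n}$ by transitivity. By symmetry we also have $c\ind_{N_k}d$. The chain condition over $N_k$ shows that $\set{\varphi(x,d_n)}{n<\omega}$ is consistent. By Kim's lemma, $\varphi(x,d)$ does not Kim-divide over $N$.
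\end{proof}

The next lemma is the basic step of the construction. It is an independence theorem whose conclusion is independence over the larger base, in the spirit of the two-base results of \cite{KrR,KRtrans}.

\begin{lem}\label{lem:amalgam}
Suppose that $N\prec N'$ and $N\prec P$ are models with $P\ind^u_N N'$, and that $q$ is a global $N$-invariant type. If $d\models q|_N$ and $d\ind_N P$, then there is $d'$ such that
\[
d'\equiv_P d,\qquad d'\models q|_{N'},\qquad d'\ind_{N'}P.
\]
\end{lem}

\begin{proof}
Let $b$ enumerate $P$, and extend $\tp(b/N')$ to a global type $r$ which is finitely satisfiable in $N$. Let $\bar b=\seq{b_n}{n<\omega}$ be a Morley sequence of $r$ over $N'$ with $b_0=b$. It is also a Morley sequence of $r$ over $N$, and $\bar b\ind^u_N N'$.

By the chain condition there is $e$ such that $e\ind_N\bar b$ and $eb_n\equiv_N db$ for all $n$. Let $e^*\models q|_{N'}$. Then $e^*\equiv_N e$ and $e^*\ind_N N'$. The independence theorem over $N$ gives $e'\models q|_{N'}$ such that $e'b_n\equiv_N db$ for all $n$.

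Extract from $\bar b$ an $N'e'$-indiscernible sequence $\bar b'$. Since $\bar b$ is $N'$-indiscernible, some automorphism $\sigma$ over $N'$ sends $\bar b'$ to $\bar b$. Put $d'=\sigma(e')$. Then $d'\models q|_{N'}$, $d'b\equiv db$, and $\bar b$ is $N'd'$-indiscernible. So every formula in $\tp(d'/N'b)$ is consistent along $\bar b$. As $r$ is $N'$-invariant, Kim's lemma over $N'$ gives $d'\ind_{N'}P$.
\end{proof}

\section{Saturated models over a Morley sequence}\label{sec:construction}

In this section we prove the following theorem.

\begin{thm}\label{thm:main}
Assume that $T$ is NSOP$_1$, $\kappa$ is singular, $\kappa^\tau=\kappa$ and $2^\kappa=\kappa^+$. Let $N_*$ be a model of size at most $\tau$, let $q$ be a global $N_*$-invariant type in at most $\tau$ variables, and let $\seq{d_\alpha}{\alpha<\kappa}$ be a Morley sequence of $q$ over $N_*$. Then there is a $\kappa$-saturated model $M$, containing $N_*$ and all the $d_\alpha$, with the following property: for every $A\subseteq M$ with $|A|\le\tau$, there are unboundedly many $\alpha<\kappa$ such that $d_\alpha\models q|_A$.
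\end{thm}

Fix the data of the theorem, and let $\mu=\cf(\kappa)$. By K\"onig's theorem, $\mu>\tau$. Choose successor cardinals $\seq{\lambda_i}{i<\mu}$ cofinal in $\kappa$ such that $\lambda_i>\mu+\nu_i$, where $\nu_i=\sup_{j<i}\lambda_j$.

Call $X\subseteq\kappa$ \emph{negligible} if $X\cap\lambda_i$ is nonstationary in $\lambda_i$ for all sufficiently large $i<\mu$. Bounded sets are negligible. Since $\tau<\mu<\lambda_0$, a union of $\tau$ negligible sets is negligible.

Enumerate $[\kappa]^\tau$ without repetitions as $\seq{s_\gamma}{\gamma<\kappa}$. For each $i<\mu$, partition the interval $[\nu_i,\lambda_i)$ into sets $\seq{S_{i,\gamma}}{\gamma<\lambda_i}$, each stationary in $\lambda_i$ (see \cite[Chapter 8]{Jech}). Give each $\alpha\in S_{i,\gamma}$ the \emph{label} $s(\alpha)=s_\gamma$. For $s\in[\kappa]^\tau$, let
\[
S_s=\set{\alpha<\kappa}{s(\alpha)=s}.
\]
Then $S_s\cap\lambda_i$ is stationary for all large $i$, so $S_s$ is not negligible.

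\begin{defn}\label{def:good}
Let $s\in[\kappa]^\tau$. A model $N$ is \emph{$s$-good} if $N_*\prec N$, $|N|\le\tau$, and:
\begin{enumerate}
\item[(a)] The set $\set{\alpha\in S_s}{d_\alpha\not\models q|_N}$ is negligible.
\item[(b)] There is $i_0<\mu$ such that, for all $i\ge i_0$ and all finite tuples $c$ from $\C$, the set $\set{\alpha\in S_s\cap\lambda_i}{d_\alpha\nind_N c}$ is nonstationary in $\lambda_i$.
\end{enumerate}
\end{defn}

Condition (a) is the one we want at the end. Condition (b) is what allows us to preserve it.

\begin{lem}\label{lem:good}
Let $s\in[\kappa]^\tau$.
\begin{enumerate}
\item Suppose that $N_*\prec N$ and $|N|\le\tau$. If $d_\alpha\models q|_N$ and $d_\alpha\ind_N d_{<\alpha}$ for all $\alpha\in S_s$ outside a negligible set, then $N$ is $s$-good.
\item The union of a nonempty chain of at most $\tau$ many $s$-good models is $s$-good.
\item Suppose that $N$ is $s$-good, $\rho<\kappa$, and $\seq{B_\alpha}{\alpha<\kappa}$ is an increasing continuous chain of sets with $|B_\alpha|\le|\alpha|+\rho$. Then $\set{\alpha\in S_s}{d_\alpha\nind_N B_\alpha}$ is negligible.
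\end{enumerate}
\end{lem}

\begin{proof}
(1) Condition (a) is assumed. Let $Z$ be the negligible set of exceptions, and choose $i_0$ such that $Z\cap\lambda_i$ is nonstationary for all $i\ge i_0$. For a finite tuple $c$, Lemma \ref{lem:few} shows that at most $\tau$ ordinals $\alpha\in S_s\setminus Z$ satisfy $d_\alpha\nind_N c$. So $i_0$ witnesses (b).

(2) Let $N=\bigcup_k N_k$. Condition (a) holds because a union of $\tau$ negligible sets is negligible. As $\mu>\tau$, a single $i_0$ witnesses (b) for all the $N_k$. Fix $i\ge i_0$ and a finite tuple $c$. There are at most $\tau$ pairs $(k,c')$ with $c'$ a finite tuple from $Nc$. So for all $\alpha\in S_s\cap\lambda_i$ outside a nonstationary set, we have $d_\alpha\ind_{N_k}c'$ for all these pairs. For such $\alpha$, finite character gives $d_\alpha\ind_{N_k}Nc$ for all $k$, and Lemma \ref{lem:union} gives $d_\alpha\ind_N c$.

(3) Let $i_0$ witness (b), and take $i\ge i_0$ with $\lambda_i>\rho$. Suppose that the set in question is stationary in $\lambda_i$. For each limit $\alpha<\lambda_i$ in it, finite character and continuity give $\beta(\alpha)<\alpha$ and a finite $c_\alpha\subseteq B_{\beta(\alpha)}$ with $d_\alpha\nind_N c_\alpha$. By Fodor's lemma, $\beta(\alpha)$ has a constant value $\beta$ on a stationary set. Since $|B_\beta|<\lambda_i$, the tuple $c_\alpha$ is constant on a stationary subset. This contradicts (b).
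\end{proof}

For models $M\prec M'$, let $(M',M)$ denote the expansion of $M'$ by a predicate for $M$.

\begin{mainlemma}\label{lem:main}
Let $M$ be a model of size at most $\kappa$ containing $N_*$ and all the $d_\alpha$. Let $p\in S_1(C)$, where $C\subseteq M$ and $|C|<\kappa$. Then there are a model $M'\succ M$ realizing $p$ and a surjection $g\colon\kappa\to M'$ such that:
\begin{itemize}
\item[$(\star)$] Suppose that $s\in[\kappa]^\tau$, $N'=g[s]$ and $N=N'\cap M$. If $(N',N)\prec(M',M)$ and $N$ is $s$-good, then $N'$ is $s$-good.
\end{itemize}
\end{mainlemma}

\begin{proof}
Let $\rho=|C|+\tau$. Write $M$ as the union of an increasing continuous chain of models $\seq{M^\alpha}{\alpha<\kappa}$ such that
\[
N_*\cup C\subseteq M^0,\qquad d_\alpha\subseteq M^{\alpha+1},\qquad |M^\alpha|\le|\alpha|+\rho.
\]
We determine the type of $g$ over $M$ in $\kappa$ steps. By induction on $\alpha<\kappa$ we choose an ordinal $\delta_\alpha$ and a complete type $r_\alpha$ over $M^\alpha$ in the variables $\seq{z_\beta}{\beta<\delta_\alpha}$. Both sequences will be increasing and continuous. We regard a realization of $r_\alpha$ as a function $h\colon\delta_\alpha\to\C$, not necessarily injective.

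Given $r_\alpha$, call $\alpha$ \emph{active} if $s(\alpha)\subseteq\delta_\alpha$ and, for $h\models r_\alpha$, the sets $N'=h[s(\alpha)]$ and $N=N'\cap M^\alpha$ are models containing $N_*$ such that
\[
M^\alpha\ind^u_N N',\qquad d_\alpha\models q|_N,\qquad d_\alpha\ind_N M^\alpha.
\]
Any two realizations of $r_\alpha$ are conjugate over $M^\alpha$. So neither the set $N$ nor these conditions depend on the choice of $h$. We require:
\begin{enumerate}
\item[(i)] $\alpha\le\delta_\alpha$ and $|\delta_\alpha|\le|\alpha|+\rho$.
\item[(ii)] The range of any $h\models r_\alpha$ is a model which contains $M^\alpha$ and realizes $p$.
\item[(iii)] If $\alpha$ is active, $h\models r_{\alpha+1}$ and $N'=h[s(\alpha)]$, then $d_\alpha\models q|_{N'}$ and $d_\alpha\ind_{N'}M^\alpha$.
\end{enumerate}

Let $r_0$ be the type over $M^0$ of an enumeration of a model of size at most $\rho$ which contains $M^0$ and realizes $p$. At limit stages take unions. This preserves (i), and it preserves (ii) because a union of a chain of models is a model.

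For the successor step, let $h\models r_\alpha$. If $\alpha$ is active, with $N$ and $N'$ as above, then $q$ is $N$-invariant and Lemma \ref{lem:amalgam} applies with $P=M^\alpha$. It gives $d'\equiv_{M^\alpha}d_\alpha$ with $d'\models q|_{N'}$ and $d'\ind_{N'}M^\alpha$. Choose an automorphism $\sigma$ over $M^\alpha$ with $\sigma(d')=d_\alpha$, and replace $h$ by $\sigma\circ h$. The new $h$ still realizes $r_\alpha$. Since $\sigma$ fixes $N_*$, it preserves $q$, so we now have
\[
d_\alpha\models q|_{h[s(\alpha)]}\qquad\text{and}\qquad d_\alpha\ind_{h[s(\alpha)]}M^\alpha.
\]
If $\alpha$ is not active, leave $h$ unchanged. In either case, extend $h$ to an enumeration of a model containing $M^{\alpha+1}$, indexed by an ordinal $\delta_{\alpha+1}>\delta_\alpha$ of cardinality at most $|\alpha|+\rho$. Let $r_{\alpha+1}$ be the type of this enumeration over $M^{\alpha+1}$. As $M^\alpha d_\alpha\subseteq M^{\alpha+1}$, (iii) holds for every realization of $r_{\alpha+1}$.

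By (i), $\sup_{\alpha<\kappa}\delta_\alpha=\kappa$. Let $g$ realize $\bigcup_{\alpha<\kappa}r_\alpha$, and let $M'$ be its range. By (ii), $M'\succ M$ and $M'$ realizes $p$. To check $(\star)$, let $s$, $N'$ and $N$ satisfy its hypotheses.

\begin{claim}
All $\alpha\in S_s$ outside a negligible set are active.
\end{claim}

\begin{proof}
We test activity using the realization $g\restriction\delta_\alpha$. As $\cf(\kappa)>\tau$, for all large $\alpha$ we have $s\subseteq\delta_\alpha$ and $N\subseteq M^\alpha$, and hence $N'\cap M^\alpha=N$. Since $(N',N)\prec(M',M)$, the set $N'$ is a model, and every formula over $N'$ with a solution in $M$ has one in $N$. Thus $M^\alpha\ind^u_N N'$. Outside a negligible subset of $S_s$, we have $d_\alpha\models q|_N$ by Definition \ref{def:good}(a), and $d_\alpha\ind_N M^\alpha$ by Lemma \ref{lem:good}(3).
\end{proof}

For active $\alpha\in S_s$, (iii) gives $d_\alpha\models q|_{N'}$ and $d_\alpha\ind_{N'}d_{<\alpha}$, because $d_{<\alpha}\subseteq M^\alpha$. By Lemma \ref{lem:good}(1), $N'$ is $s$-good.
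\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first choose a starting model. Build an increasing continuous chain of models $\seq{P_\alpha}{\alpha<\kappa}$, with $P_0=N_*$ and $|P_\alpha|\le|\alpha|+\tau$, such that $P_{\alpha+1}$ contains some $d'_\alpha\models q|_{P_\alpha}$. Then $\seq{d'_\alpha}{\alpha<\kappa}$ is a Morley sequence of $q$ over $N_*$. After applying an automorphism over $N_*$, we may assume that $d'_\alpha=d_\alpha$ for all $\alpha$. Let $M_0=\bigcup_\alpha P_\alpha$.

If $N_*\prec N\prec M_0$ and $|N|\le\tau$, then $N\subseteq P_\alpha$ for all large $\alpha$. For such $\alpha$ we have $d_\alpha\models q|_{Nd_{<\alpha}}$, and so $d_\alpha\ind_N d_{<\alpha}$. By Lemma \ref{lem:good}(1):
\begin{itemize}
\item[$(\dagger)$] Every $N$ with $N_*\prec N\prec M_0$ and $|N|\le\tau$ is $s$-good for every $s\in[\kappa]^\tau$.
\end{itemize}

Now construct an increasing continuous chain $\seq{M_\xi}{\xi<\kappa^+}$ of models of size at most $\kappa$. At step $\xi$, apply Main Lemma \ref{lem:main} to $M_\xi$ and some type $p_\xi$, obtaining $M_{\xi+1}$ and a surjection $g_\xi\colon\kappa\to M_{\xi+1}$. There are at most $2^\kappa=\kappa^+$ complete $1$-types over subsets of each $M_\zeta$. So by the usual bookkeeping we can arrange that every such type over a set of size less than $\kappa$ is $p_\xi$ for some $\xi\ge\zeta$. Then $M=\bigcup_{\xi<\kappa^+}M_\xi$ is $\kappa$-saturated.

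Let $A\subseteq M$ have size at most $\tau$, and choose $\xi_*<\kappa^+$ with $A\subseteq M_{\xi_*}$. For a large regular $\chi$, take $\E\prec(H(\chi),\in)$ of size $\tau$ such that
\[
\kappa,\ \xi_*,\ \seq{(M_\xi,g_\xi)}{\xi<\kappa^+}\in\E\qquad\text{and}\qquad\tau\cup L\cup N_*\cup A\subseteq\E.
\]
Put $s=\E\cap\kappa$, and let $N_\xi=\E\cap M_\xi$ for $\xi\in\E\cap\kappa^+$. Each $N_\xi$ is an elementary submodel of $M_\xi$ containing $N_*$.

\begin{claim}
$N_\xi$ is $s$-good for every $\xi\in\E\cap\kappa^+$.
\end{claim}

\begin{proof}
We use induction on $\xi\in\E\cap\kappa^+$. The case $\xi=0$ is $(\dagger)$.

Suppose that $\xi=\zeta+1$. Then $\zeta$, $g_\zeta$ and the structure $(M_\xi,M_\zeta)$ belong to $\E$. By elementarity, $g_\zeta[s]=N_\xi$ and $(N_\xi,N_\zeta)\prec(M_\xi,M_\zeta)$. Also $N_\xi\cap M_\zeta=N_\zeta$, which is $s$-good by induction. By $(\star)$, $N_\xi$ is $s$-good.

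Suppose that $\xi$ is a limit. By continuity and elementarity, $N_\xi=\bigcup\set{N_\zeta}{\zeta\in\E\cap\xi}$. This is a chain of at most $\tau$ many $s$-good models, so Lemma \ref{lem:good}(2) applies.
\end{proof}

Since $A\subseteq N_{\xi_*}$, we have $d_\alpha\models q|_A$ for all $\alpha\in S_s$ outside a negligible set. As $S_s$ is not negligible, these $\alpha$ are unbounded in $\kappa$.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} does not assume $\square_\kappa$, which is used in \cite{KSS,KRScriteria,KRSpc}. On the other hand, it assumes $\kappa^{|T|}=\kappa$ and not just $\cf(\kappa)>|T|$. These two conditions are equivalent when $\kappa$ is a strong limit cardinal.
\end{rem}

\section{Exact saturation and the dividing line}\label{sec:exact}

\subsection{A characterization of NSOP$_1$}

The negative direction needs no set-theoretic assumptions.

\begin{prop}\label{prop:sop3}
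If $T$ has SOP$_3$ and $\kappa$ is singular, then there is a $\kappa$-cut of finite tuples which is defined in every $\kappa$-saturated model containing it.
\end{prop}

\begin{proof}
Let $Q$ witness SOP$_3$. By Ramsey's theorem and compactness there is a $\kappa$-cut $I+J$, with $I=\seq{d_\alpha}{\alpha<\kappa}$, such that $Q$ holds of every increasing pair from $I+J$. Let $X\subseteq\kappa$ be cofinal with $|X|=\cf(\kappa)$. The set
\[
\set{Q(d_\beta,x)}{\beta\in X}\cup\set{Q(x,e)}{e\in J}
\]
has size less than $\kappa$, and each finite subset is satisfied by all late members of $I$. So it is realized, say by $c$, in any $\kappa$-saturated model containing $I+J$. Given $\alpha<\kappa$, choose $\beta\in X$ above $\alpha$. Then $Q(d_\alpha,d_\beta)\wedge Q(d_\beta,c)$ holds, so $Q(c,d_\alpha)$ fails. Hence $\neg Q(c,y)$ defines the cut.
\end{proof}

\begin{thm}\label{thm:char}
Let $T$ be any complete theory. Suppose that $\kappa$ is singular, $\kappa^{|T|}=\kappa$ and $2^\kappa=\kappa^+$. The following are equivalent:
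\begin{enumerate}
\item $T$ is NSOP$_1$.
\item For every model $N_*$ of size at most $|T|$, every global $N_*$-invariant type $q$ in at most $|T|$ variables, and every Morley sequence $I$ of $q$ over $N_*$ of length $\kappa$, there is a $\kappa$-saturated model $M\supseteq N_*I$ such that every formula in $q|_M$ is satisfied by a member of $I$.
\item Every $\kappa$-cut is contained in a $\kappa$-saturated model which does not define it.
\end{enumerate}
\end{thm}

\begin{proof}
(1) implies (2) by Theorem \ref{thm:main}.

(2) implies (3): let $I+J$ be a $\kappa$-cut. Write $I=\seq{d_\alpha}{\alpha<\kappa}$ and $J=\langle\ldots,e_2,e_1,e_0\rangle$. The conclusion depends only on the type of $I+J$. So by Ramsey's theorem and compactness, we may assume that $I+J$ is indiscernible in a Skolem expansion of $T$ of size $\tau$. Let $N_*$ be the $L$-reduct of the Skolem hull of $J$. Let $q$ be the limit of the $L$-types $\tp(e_n/\C)$ along a nonprincipal ultrafilter on $\omega$. It is finitely satisfiable in $N_*$, and hence $N_*$-invariant.

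Over any finite subset of $Jd_{<\alpha}$, the tuple $d_\alpha$ has the same type in the Skolem language as all but finitely many of the $e_n$. So $d_\alpha\models q|_{N_*d_{<\alpha}}$, that is, $I$ is a Morley sequence of $q$ over $N_*$. Let $M$ be given by (2). If a formula $\psi(y)$ over $M$ fails of every member of $J$, then $\neg\psi\in q$, so $\psi$ also fails of some member of $I$. Thus $M$ does not define the cut.

(3) implies (1): by Proposition \ref{prop:sop3}, $T$ does not have SOP$_3$. Now apply Fact \ref{fact:sop}.
\end{proof}

\subsection{NSOP$_1$ theories}

\begin{cor}\label{cor:exact}
Suppose that $T$ is NSOP$_1$, $\kappa$ is singular, $\kappa^{|T|}=\kappa$ and $2^\kappa=\kappa^+$. Then $T$ has exact saturation at $\kappa$. Moreover, there is a $\kappa$-saturated model $M$ which, for every unstable formula $\varphi(x,y)$, omits a $\varphi$-type over a subset of $M$ of size $\kappa$.
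\end{cor}

\begin{proof}
By Fact \ref{fact:stable} we may assume that $T$ is unstable. Since $T$ does not have the strict order property, every unstable formula $\varphi(x,y)$ has the independence property \cite[Theorem II.4.7]{Shc}. For each such $\varphi$, choose $\seq{b^\varphi_n}{n<\omega}$ such that every assignment of truth values to the formulas $\varphi(x,b^\varphi_n)$ is consistent. Let $b_n$ be the concatenation of the $b_n^\varphi$ over all unstable $\varphi$. It has length at most $\tau$.

Extract a $\kappa$-cut $I+J$ from $\seq{b_n}{n<\omega}$. For a member $d$ of $I+J$, let $d^\varphi$ be its subtuple corresponding to $\varphi$. Then
\[
\set{\varphi(x,d^\varphi)}{d\in I}\cup\set{\neg\varphi(x,e^\varphi)}{e\in J}
\]
is consistent, and any realization gives a definition of the cut. So the model provided by Theorem \ref{thm:char}(3) omits all these types.
\end{proof}

Every unstable reduct of this model is $\kappa$-saturated and not $\kappa^+$-saturated. Applying this to an expansion, we get:

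\begin{cor}\label{cor:pc}
Suppose that $T$ is unstable and $T_1\supseteq T$ is a complete NSOP$_1$ theory. If $\kappa$ is singular, $\kappa^{|T_1|}=\kappa$ and $2^\kappa=\kappa^+$, then $PC(T_1,T)$ has exact saturation at $\kappa$.
\end{cor}

\subsection{Stably embedded sets}

The construction only uses independence in the sorts where the sequence lives. The rest of the theory may be arbitrary.

\begin{thm}\label{thm:embedded}
Let $T$ be any complete theory, and let $D$ be a stably embedded $\emptyset$-definable set in $T^{\mathrm{eq}}$ whose induced structure is NSOP$_1$ and unstable. If $\kappa$ is singular, $\kappa^{|T|}=\kappa$ and $2^\kappa=\kappa^+$, then $T$ has exact saturation at $\kappa$.
\end{thm}

\begin{proof}
Passing to $T^{\mathrm{eq}}$ does not affect saturation, so we may assume that $D$ is a definable set of elements of $\C$. Let $T_D$ be the theory of the induced structure. For every model $P$, the set $D(P)$ is a model of $T_D$. By stable embeddedness, $\tp(d/D(P))\vdash\tp(d/P)$ for all tuples $d$ from $D$. For such $d$, reinterpret $d\ind_N B$ to mean that $d$ is Kim-independent from $B\cap D$ over $D(N)$, in the sense of $T_D$.

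Let $q$ be a global $N$-invariant type of a tuple from $D$. Tuples from $D$ with the same $T_D$-type over $D(N)$ have the same type over $N$, so the $T_D$-type induced by $q$ is $D(N)$-invariant. In particular, $d\models q|_{NB}$ still implies $d\ind_N B$. Lemmas \ref{lem:few} and \ref{lem:union} hold for the new relation, by applying them in $T_D$. So does Lemma \ref{lem:amalgam}. Indeed, $P\ind^u_N N'$ implies $D(P)\ind^u_{D(N)}D(N')$, and the lemma in $T_D$ gives $d'$ with
\[
d'\equiv_{D(P)}d,\qquad d'\models q|_{D(N')},\qquad d'\ind_{N'}P.
\]
By stable embeddedness, $d'\equiv_P d$ and $d'\models q|_{N'}$.

Apart from invariance, monotonicity and finite character, these are the only properties of $\ind$ used in Section \ref{sec:construction}. So Theorem \ref{thm:main} holds for types $q$ of tuples from $D$. The proof that (2) implies (3) in Theorem \ref{thm:char} then shows that every $\kappa$-cut in $D$ lies in a $\kappa$-saturated model of $T$ which does not define it. As $T_D$ has the independence property, we conclude as in Corollary \ref{cor:exact}.
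\end{proof}

For example, in a henselian valued field of equicharacteristic zero the residue field is stably embedded and carries only its field structure \cite{Pas}. So Theorem \ref{thm:embedded} applies when the residue field is pseudofinite or $\omega$-free PAC, although these valued fields have the strict order property.

\section{Final thoughts and questions}\label{sec:final}

\subsection{Arbitrary expansions}

Corollary \ref{cor:pc} answers \cite[Question 6.1]{KRSpc} only for NSOP$_1$ expansions. In Main Lemma \ref{lem:main} the given type is completed step by step, and the independence theorem is applied to these completions. For a general $T_1$ they would be types in the expanded language, where that theorem is not available. We do not know the answer even in the following case.

\begin{question}
Let $T$ be the theory of a generic binary function. Assume GCH, and let $\kappa$ be singular of uncountable cofinality. Does $PC(T_1,T)$ have exact saturation at $\kappa$ for every countable $T_1\supseteq T$?
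\end{question}

\subsection{Cardinal arithmetic}

We used $2^\kappa=\kappa^+$ so that every intermediate model has size at most $\kappa$. This is what lets each $d_\alpha$ serve a single submodel at each step. With larger intermediate models, some $d_\alpha$ would have to serve many overlapping submodels, and we do not see how to arrange this with the independence theorem.

\begin{question}
Does Theorem \ref{thm:char} hold in ZFC for every singular $\kappa$ with $\cf(\kappa)>|T|$?
\end{question}

\subsection{NSOP$_n$}

By Corollary \ref{cor:exact} and Fact \ref{fact:sop}, singular compactness at a cardinal as above implies SOP$_3$. The sufficient condition for singular compactness studied in \cite[Section 5]{KRScriteria} implies SOP$_n$ for every $n$, while its local version can hold in an NSOP$_4$ theory.

\begin{question}
Under the cardinal assumptions of Corollary \ref{cor:exact}, does every NSOP$_4$ theory have exact saturation at $\kappa$?
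\end{question}

\begin{thebibliography}{KRS21}

\bibitem[Che26]{Che}
Artem Chernikov.
\newblock SOP$_2$=SOP$_3$.
\newblock Preprint, arXiv:2608.13291, 2026.

\bibitem[CR16]{CR}
Artem Chernikov and Nicholas Ramsey.
\newblock On model-theoretic tree properties.
\newblock {\em J. Math. Log.}, 16(2):1650009, 2016.

\bibitem[DS04]{DS}
Mirna D\v{z}amonja and Saharon Shelah.
\newblock On $\triangleleft^*$-maximality.
\newblock {\em Ann. Pure Appl. Logic}, 125:119--158, 2004.

\bibitem[Jec03]{Jech}
Thomas Jech.
\newblock {\em Set theory}.
\newblock Springer, third edition, 2003.

\bibitem[KR20]{KR}
Itay Kaplan and Nicholas Ramsey.
\newblock On {K}im-independence.
\newblock {\em J. Eur. Math. Soc.}, 22(5):1423--1474, 2020.

\bibitem[KR21]{KRtrans}
Itay Kaplan and Nicholas Ramsey.
\newblock Transitivity of {K}im-independence.
\newblock {\em Adv. Math.}, 379:107573, 2021.

\bibitem[KRS19]{KRSlocal}
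Itay Kaplan, Nicholas Ramsey, and Saharon Shelah.
\newblock Local character of {K}im-independence.
\newblock {\em Proc. Amer. Math. Soc.}, 147(4):1719--1732, 2019.

\bibitem[KRS20]{KRSpc}
Itay Kaplan, Nicholas Ramsey, and Saharon Shelah.
\newblock Exact saturation in pseudo-elementary classes for simple and stable theories.
\newblock arXiv:2009.08365, 2020.

\bibitem[KRS21]{KRScriteria}
Itay Kaplan, Nicholas Ramsey, and Saharon Shelah.
\newblock Criteria for exact saturation and singular compactness.
\newblock {\em Ann. Pure Appl. Logic}, 172(9):102992, 2021.

\bibitem[KSS17]{KSS}
Itay Kaplan, Saharon Shelah, and Pierre Simon.
\newblock Exact saturation in simple and {NIP} theories.
\newblock {\em J. Math. Log.}, 17(1):1750001, 2017.

\bibitem[KrR18]{KrR}
Alex Kruckman and Nicholas Ramsey.
\newblock Generic expansion and {S}kolemization in {NSOP}$_1$ theories.
\newblock {\em Ann. Pure Appl. Logic}, 169(8):755--774, 2018.

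\bibitem[MS17]{MS}
Maryanthe Malliaris and Saharon Shelah.
\newblock Model-theoretic applications of cofinality spectrum problems.
\newblock {\em Israel J. Math.}, 220(2):947--1014, 2017.

\bibitem[Mut26]{Mut}
Scott Mutchnik.
\newblock On {NSOP}$_2$ theories.
\newblock {\em J. Eur. Math. Soc.}, 28, 2026.

\bibitem[Pas89]{Pas}
Johan Pas.
\newblock Uniform $p$-adic cell decomposition and local zeta functions.
\newblock {\em J. Reine Angew. Math.}, 399:137--172, 1989.

\bibitem[She90]{Shc}
Saharon Shelah.
\newblock {\em Classification theory and the number of non-isomorphic models}.
\newblock North-Holland, second edition, 1990.

\bibitem[She96]{Sh500}
Saharon Shelah.
\newblock Toward classifying unstable theories.
\newblock {\em Ann. Pure Appl. Logic}, 80(3):229--255, 1996.

\end{thebibliography}

\end{document}
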